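\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sS}{\mathsf S}
\newcommand{\tr}{\mathsf T}
\newcommand{\emp}{\varnothing}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Spin $q$-Whittaker polynomials via two symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Borodin and Korotkikh on inhomogeneous spin $q$-Whittaker polynomials: their symmetry, the skew dual Cauchy identity and the skew Cauchy identity. The last one is obtained for arbitrary inhomogeneities. All three follow from writing one $2\times2$ matrix as a product of two symmetric matrices.
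\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Background}
Spin Hall-Littlewood functions were defined by Borodin \cite{Bor14} and Borodin-Petrov \cite{BP16}, and spin $q$-Whittaker polynomials by Borodin-Wheeler \cite{BW17}. Borodin-Korotkikh \cite{BK21} found an inhomogeneous version of the latter. Their central result is that these polynomials are symmetric and satisfy a skew dual Cauchy identity with the inhomogeneous spin Hall-Littlewood functions.

The proof in \cite{BK21} starts from Yang-Baxter equations for fused vertex weights and deforms two of them, one for the symmetry and one for the dual Cauchy identity. The left boundary of the lattice is then produced by sending an occupation number to infinity. Fusion and analytic continuation give, in addition, a Cauchy identity in which one of the two sequences of inhomogeneities is frozen. Korotkikh \cite{Kor22} removed this restriction using isomorphisms between irreducible tensor products of $U_q'(\widehat{\mathfrak{sl}}_2)$-modules. The later works of Mucciconi \cite{Muc25} and Gavrilova-Korotkikh \cite{GK26} refer to these two papers for the proofs, and we know of no other ones.

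Our purpose is to derive all of these results from a single elementary computation. The only outside facts needed are the linear independence of Schur polynomials and, for the non-dual Cauchy identity, the $q$-Gauss sum.

\subsection*{Main results}
Let $\cA=(a_1,a_2,\dots)$ and $\cB=(b_1,b_2,\dots)$ be the inhomogeneities, and let $\tau$ delete the first term of a sequence. We write $f_{\lambda/\mu}$ and $f^*_{\lambda/\mu}$ for the spin $q$-Whittaker polynomials and their duals, and $h^*_{\lambda/\mu}$ for the dual stable spin Hall-Littlewood function of shape $\lambda'/\mu'$. They are defined in Section \ref{prelim} and differ from the functions of \cite{BK21} by monomial factors. We prove the following statements.

\begin{itemize}
\item For all partitions $\mu,\nu$ one has the dual Cauchy identity \cite[Theorem 5.10]{BK21}
\begin{multline}\label{dualCauchy}
\sum_\lambda h^*_{\lambda/\nu}(u_1,\dots,u_m\mid\cA,\cB)\,f_{\lambda/\mu}(x_1,\dots,x_n\mid\cA,\cB)\\
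=\prod_{i=1}^n\prod_{j=1}^m\frac{1-u_jx_i}{1-u_ja_i}\sum_\rho f_{\nu/\rho}(x_1,\dots,x_n\mid\cA,\cB)\,h^*_{\mu/\rho}(u_1,\dots,u_m\mid\tau^n\cA,\cB).
\end{multline}

\item The polynomials $f_{\lambda/\mu}(x_1,\dots,x_n\mid\cA,\cB)$ are symmetric \cite[Theorem 5.9]{BK21}.

\item Both formally and numerically, one has the Cauchy identity
\begin{multline}\label{Cauchy}
\sum_\lambda f^*_{\lambda/\nu}(y_1,\dots,y_m\mid\cB,\cA)\,f_{\lambda/\mu}(x_1,\dots,x_n\mid\cA,\cB)\\
=\prod_{i=1}^n\prod_{j=1}^m\frac{(x_ib_j)_\infty(a_iy_j)_\infty}{(a_ib_j)_\infty(x_iy_j)_\infty}\sum_\rho f_{\nu/\rho}(x_1,\dots,x_n\mid\cA,\tau^m\cB)\,f^*_{\mu/\rho}(y_1,\dots,y_m\mid\cB,\tau^n\cA).
\end{multline}
The case $\cB=(1,1,\dots)$ is \cite[Theorem 6.1]{BK21}. The extension to arbitrary $\cB$ is due to \cite{Kor22}.
\end{itemize}

The remaining theorem of \cite{BK21}, an integral formula, follows at once from \eqref{dualCauchy} and an orthogonality relation of \cite{BP16}. We recall this step, which we leave unchanged, in Remark \ref{integral}.

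\subsection*{Symmetric factorization}
For $n=m=1$, the left-hand side of \eqref{dualCauchy} is a matrix element of a product of $2\times2$ matrices. We show that, up to a scalar, the $r$th matrix equals $P_rQ_r$, where $P_r$ involves $a_r$ but not $b_r$, $Q_r$ involves $b_r$ but not $a_r$, and \emph{both factors are symmetric}. Swapping symmetric factors transposes their product, and transposition turns the spin Hall-Littlewood weights into the dual ones. As a result, the dual Cauchy identity amounts to moving brackets:
\[
(P_1Q_1)(P_2Q_2)\cdots(P_RQ_R)=P_1(Q_1P_2)\cdots(Q_{R-1}P_R)Q_R.
\]
On the right $b_r$ is paired with $a_{r+1}$, which accounts for the shift $\tau\cA$.

No local relation between two $q$-Whittaker rows is needed. A matrix that intertwines spin Hall-Littlewood row operators is determined by its row indexed by $\emp$. For the symmetry that row is trivial, and for the Cauchy identity it is evaluated by the $q$-Gauss sum.

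These ideas have predecessors. Factoring a Lax matrix and permuting its parameters one at a time is a known technique for Baxter $Q$-operators, see Derkachov \cite{Der05} and Derkachov-Karakhanyan-Kirschner \cite{DKK05}. Kernels with the nearest-neighbor structure of \eqref{K} below occur in the same theory, see Pasquier-Gaudin \cite{PG92} and Mangazeev \cite{Man14}, and Duval-Pasquier \cite{DP15} related $Q$-operators to Hall-Littlewood Pieri rules. The separate roles of $\cA$ and $\cB$ were explained in \cite{Kor22}, where uniqueness of intertwiners is also used, in the setting of quantum affine algebras. Our contribution is the symmetric factorization, together with the reduction of all three statements to it.

\subsection*{Layout of the paper}
Section \ref{prelim} defines the functions and matches them with those of \cite{BK21}. Section \ref{factorSect} contains the factorization, and Section \ref{rowSect} derives two exchange relations and the uniqueness principle. The dual Cauchy identity and the symmetry are proved in Section \ref{mainSect}, and the Cauchy identity in Section \ref{cauchySect}.

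\subsection*{Notation}
Partitions are padded with zeros. We write $l(\lambda)$, $|\lambda|$ and $\lambda'$ for the length, size and conjugate of $\lambda$. We abbreviate $(z)_k=\prod_{0\le i<k}(1-zq^i)$ for $0\le k\le\infty$. Parameters are indeterminates unless stated otherwise. Rows and columns of $2\times2$ matrices are indexed by $\{0,1\}$, and products of matrices are ordered from left to right. Statements of \cite{BK21} are numbered as in the arXiv version.

\section{Preliminaries}\label{prelim}

\subsection{One-variable functions}
For $k\ge0$ put
\[
\alpha(k)=\frac{x^k(a/x)_k}{(q)_k},\qquad \beta(k)=\frac{(xb)_k}{(q)_k},
\]
and let $\alpha(k)=\beta(k)=0$ for $k<0$. These are polynomials in $x$, and for every $k\in\mathbb Z$
\begin{equation}\label{rec}
(1-q^{k+1})\,\alpha(k+1)=(x-aq^k)\,\alpha(k),\qquad (1-q^k)\,\beta(k)=(1-xbq^{k-1})\,\beta(k-1).
\end{equation}
A subscript $r$ on $\alpha$ or $\beta$ means that $a=a_r$ or $b=b_r$. Define
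\begin{equation}\label{K}
K_{\lambda\mu}(x\mid\cA,\cB)=\prod_{r\ge1}\alpha_r(\lambda_r-\mu_r)\,\beta_r(\mu_r-\lambda_{r+1}),\qquad
c_{\cA,\cB}(\lambda)=\prod_{r\ge1}\frac{(a_rb_r)_{\lambda_r-\lambda_{r+1}}}{(q)_{\lambda_r-\lambda_{r+1}}}.
\end{equation}
The formula for $K_{\lambda\mu}$ makes sense for all finitely supported integer sequences. It vanishes unless $\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots$, and in particular \emph{it vanishes unless both sequences are partitions}. The one-variable spin $q$-Whittaker polynomial, normalized as in \cite{Muc25}, is $K_{\lambda\mu}/c_{\cA,\cB}(\lambda)$.

For the spin Hall-Littlewood functions write $u=-t^2$ and set
\[
L(g\mid a,b)=\begin{pmatrix}1+at^2q^g& t(1-abq^{g-1})\\ t(1-q^{g+1})& t^2+bq^g\end{pmatrix}.
\]
If $\nu$ and $\lambda=\nu+\varepsilon$ are partitions with all $\varepsilon_r\in\{0,1\}$, let
\begin{equation}\label{h}
h_{\lambda/\nu}=t^{\varepsilon_1}\prod_{r\ge1}\frac{L(\nu_r-\nu_{r+1}\mid a_r,b_r)_{\varepsilon_r\varepsilon_{r+1}}}{1-ua_r},\qquad
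h^*_{\lambda/\nu}=t^{\varepsilon_1}\prod_{r\ge1}\frac{L^\tr(\lambda_r-\lambda_{r+1}\mid a_r,b_r)_{\varepsilon_r\varepsilon_{r+1}}}{1-ua_r}.
\end{equation}
For all other pairs of partitions both functions are zero. Almost all factors equal $1$, and the products are even in $t$. We denote their arguments by $(u\mid\cA,\cB)$. Since
\[
\frac{(ab)_{g+1}}{(q)_{g+1}}\,L(g\mid a,b)_{10}=\frac{(ab)_g}{(q)_g}\,L(g+1\mid a,b)_{01},
\]
a comparison factor by factor gives
\begin{equation}\label{hdual}
c_{\cA,\cB}(\nu)\,h^*_{\lambda/\nu}=c_{\cA,\cB}(\lambda)\,h_{\lambda/\nu}.
\end{equation}

\subsection{Several variables}
The \emph{row operators} $U,D,T$ are the matrices, indexed by partitions, with entries
\[
\langle\lambda|U(x)|\mu\rangle=\frac{K_{\lambda\mu}(x\mid\cA,\cB)}{c_{\cA,\cB}(\lambda)},\qquad
\langle\mu|D(y)|\lambda\rangle=\frac{K_{\lambda\mu}(y\mid\cB,\cA)}{c_{\cA,\tau\cB}(\mu)},\qquad
\langle\mu|T(u)|\lambda\rangle=h^*_{\lambda/\mu}(u\mid\cA,\cB).
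\]
Let $U_{ij},D_{ij},T_{ij}$ be the same matrices with $(\cA,\cB)$ replaced by $(\tau^i\cA,\tau^j\cB)$. Define
\begin{align}
f_{\lambda/\mu}(x_1,\dots,x_n\mid\cA,\cB)&=\langle\lambda|U_{00}(x_1)U_{10}(x_2)\cdots U_{n-1,0}(x_n)|\mu\rangle,\label{fdef}\\
h^*_{\lambda/\mu}(u_1,\dots,u_m\mid\cA,\cB)&=\langle\mu|T(u_m)\cdots T(u_1)|\lambda\rangle.\label{hdef}
\end{align}
In $n$ variables, put $f^*_{\lambda/\mu}=f_{\lambda/\mu}\,c_{\cA,\cB}(\lambda)/c_{\tau^n\cA,\cB}(\mu)$. As $c_{\cA,\cB}=c_{\cB,\cA}$, this means that
\begin{equation}\label{fstar}
f^*_{\lambda/\mu}(y_1,\dots,y_m\mid\cB,\cA)=\langle\mu|D_{0,m-1}(y_m)\cdots D_{01}(y_2)D_{00}(y_1)|\lambda\rangle.
\end{equation}
Polynomiality and the branching rule are built into \eqref{fdef}. So is the stability of $f_{\lambda/\emp}$ under $x_n=a_n$, because $U(a_1)|\emp\rangle=|\emp\rangle$.

To multiply these matrices freely, we view their entries as power series in $q$ and the variables $x_i,y_j,u_j$, with coefficients in $\mathbb Q[a_i,b_j,(1-a_ib_j)^{-1}:i,j\ge1]$. Call a matrix $X$ \emph{admissible} if each of its columns tends to zero in the formal topology and, for some $\ell$, one has $\langle\lambda|X|\mu\rangle=0$ whenever $l(\lambda)>l(\mu)+\ell$. Admissible matrices form an associative algebra. It contains $T$ and $D$, whose columns are finite. It also contains $U$, because $\alpha(k)=\prod_{i<k}(x-aq^i)/(q)_k$ has no terms of degree below $k-1$ in $x,q$.

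\subsection{Comparison with the vertex models}
This subsection only translates notation. The parameters $\Xi=(\xi_r)_{r\ge0}$ and $\sS=(s_r)_{r\ge0}$ of \cite{BK21} are related to ours by
\[
a_r=s_r\xi_r,\qquad b_r=s_r/\xi_r,
\]
and the mixed shift $(\Xi,\sS)\mapsto(\tau_\sS\Xi,\tau_\Xi\sS)$ becomes $(\cA,\cB)\mapsto(\tau\cA,\cB)$.

In one row of either model of \cite[Sections 5.1, 5.2]{BK21}, the horizontal edge entering column $r$ carries the label $d_r=\lambda_r-\mu_r$. In the $q$-Whittaker model the left boundary has weight $b_0^{d_1}\alpha_1(d_1)$, and the $r$th vertex has weight
\[
b_r^{d_{r+1}}\,\beta_r(\mu_r-\lambda_{r+1})\,\alpha_{r+1}(d_{r+1})\,\frac{(q)_{\mu_r-\mu_{r+1}}}{(a_{r+1}b_r)_{\mu_r-\mu_{r+1}}}.
\]
In the Hall-Littlewood model the boundary has weight $(a_0t^2)^{d_1}$, and the weight of the $r$th vertex is $a_r^{d_{r+1}}t^{d_{r+1}-d_r}$ times the $r$th factor of $h^*_{\lambda/\mu}$. The two rows therefore have weights $f^*_{\lambda/\mu}\prod_rb_{r-1}^{d_r}$ and $h^*_{\lambda/\mu}\prod_ra_{r-1}^{d_r}$. Stacking rows and applying the normalizations of \cite{BK21}, we find that its functions in $n$ variables are
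\[
\mathbb F_{\lambda/\mu}=\frac{(-\tau^n_\sS\Xi)^\mu}{(-\Xi)^\lambda}f_{\lambda/\mu},\qquad
\mathbb F^*_{\lambda/\mu}=\frac{(-\tau^n_\sS\Xi)^\mu}{(-\Xi)^\lambda}f^*_{\lambda/\mu},\qquad
\widetilde{\mathsf F}^*_{\lambda'/\mu'}=\frac{(-\Xi)^\lambda}{(-\Xi)^\mu}h^*_{\lambda/\mu},
\]
where $(-\Xi)^\lambda=\prod_{r\ge1}(-\xi_{r-1})^{\lambda_r}$. Thus \cite[Theorem 5.10]{BK21} is \eqref{dualCauchy} multiplied by $(-\tau_\sS^n\Xi)^\mu/(-\Xi)^\nu$. Likewise, \cite[Theorem 6.1]{BK21} is \eqref{Cauchy} at $a_r=s_r^2$, $b_r=1$, multiplied by $(-\tau^n\sS)^\mu/(-\sS)^\nu$.

\section{Factorization into symmetric matrices}\label{factorSect}

Set $\gamma=1+xt^2=1-ux$. For $p,k\in\mathbb Z$ let
\[
A(p)=\diag\bigl(\alpha(p),\alpha(p+1)\bigr),\qquad B(k)=\diag\bigl(\beta(k),\beta(k-1)\bigr),
\]
\[
M(p)=\begin{pmatrix}1+at^2q^p& t(x-aq^p)\\ t(1-q^{p+1})& xt^2+q^{p+1}\end{pmatrix},\qquad
N(k)=\begin{pmatrix}1+xt^2q^k& t(1-xbq^{k-1})\\ t(1-q^k)& t^2+bq^{k-1}\end{pmatrix},
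\]
and define
\[
P(p)=A(p)M(p),\qquad Q(k)=N(k)B(k).
\]
Note that $P$ does not involve $b$, and $Q$ does not involve $a$. We also need the vectors $v=(1,t)$, $w=(1,xt)$ and $e=(1,0)^\tr$.

\begin{prop}\label{factor}
The matrices $P(p)$ and $Q(k)$ are symmetric, and
\begin{equation}\label{bulk}
P(p)Q(k)=\gamma\,A(p)\,L(p+k\mid a,b)\,B(k),\qquad Q(k)P(p)=\gamma\,B(k)\,L^\tr(p+k\mid a,b)\,A(p).
\end{equation}
Moreover,
\begin{equation}\label{ends}
vP(p)=\gamma\,vA(p),\qquad wQ(k)=\gamma\,vB(k),\qquad Q(0)e=\gamma e.
\end{equation}
\end{prop}

\begin{proof}
The symmetry of $P$ and $Q$ is exactly the pair of recurrences \eqref{rec}. Next,
\[
L(p+k\mid a,b)=\begin{pmatrix}1& atq^p\\ t& -q^{p+1}\end{pmatrix}\begin{pmatrix}1& t\\ tq^k& -bq^{k-1}\end{pmatrix}.
\]
The matrix $G=\left(\begin{smallmatrix}1&xt\\ t&-1\end{smallmatrix}\right)$ satisfies $G^2=\gamma I$. Inserting $G\cdot G$ between the two factors turns them into $M(p)$ and $N(k)$. Hence $MN=\gamma L$, which gives the first identity in \eqref{bulk}. The second one is its transpose.

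Finally, $Mv^\tr=\gamma v^\tr$, $wN=\gamma v$ and $N(0)e=\gamma e$. Since $P=M^\tr A$ and $B(0)e=e$, these give \eqref{ends}.
\end{proof}

\section{Row operators}\label{rowSect}

\subsection{Exchange relations}
The second relation below will be used only in Section \ref{cauchySect}.

\begin{prop}\label{exchange}
We have
\begin{align}
T_{00}(u)\,U_{00}(x)&=\frac{1-ux}{1-ua_1}\,U_{00}(x)\,T_{10}(u),\label{TU}\\
D_{00}(y)\,T_{00}(u)&=T_{01}(u)\,D_{00}(y).\label{TD}
\end{align}
\end{prop}

\begin{proof}
Fix partitions $\mu,\nu$ and an integer $R>l(\mu),l(\nu)$, and put $Z=\prod_{r=1}^R(1-ua_r)$. Given integers $p_r,k_r$, we write $A_r,P_r$ for $A(p_r),P(p_r)$ with $a=a_r$, and $B_r,Q_r$ for $B(k_r),Q(k_r)$ with $b=b_r$.

By \eqref{hdual}, the $(\nu,\mu)$ entry of \eqref{TU}, multiplied by $c_{\cA,\cB}(\nu)$, reads
\begin{equation}\label{TUentry}
\sum_\lambda h_{\lambda/\nu}(u\mid\cA,\cB)\,K_{\lambda\mu}=\frac{\gamma}{1-ua_1}\sum_\rho K_{\nu\rho}\,h^*_{\mu/\rho}(u\mid\tau\cA,\cB),
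\end{equation}
where $K=K(x\mid\cA,\cB)$. Take $p_r=\nu_r-\mu_r$ and $k_r=\mu_r-\nu_{r+1}$, so that $\nu_r-\nu_{r+1}=p_r+k_r$ and $\mu_r-\mu_{r+1}=k_r+p_{r+1}$. We have
\[
K_{\nu+\varepsilon,\mu}=\prod_r\alpha_r(p_r+\varepsilon_r)\,\beta_r(k_r-\varepsilon_{r+1}),\qquad
K_{\nu,\mu-\varepsilon}=\prod_r\alpha_r(p_r+\varepsilon_r)\,\beta_r(k_r-\varepsilon_r).
\]
Since $K$ vanishes off partitions, we may sum over all finitely supported $\varepsilon$ with entries in $\{0,1\}$. Nonzero terms have $\varepsilon_r=0$ for $r>R$ on the left of \eqref{TUentry}, and for $r\ge R$ on the right. By \eqref{h} and \eqref{bulk}, the left-hand side equals
\[
\frac1Z\;v\prod_{r=1}^R\Bigl(A_r\,L(p_r+k_r\mid a_r,b_r)\,B_r\Bigr)e=\frac{\gamma^{-R}}{Z}\;v\,(P_1Q_1)\cdots(P_RQ_R)\,e,
\]
and the right-hand side equals
\[
\frac\gamma Z\;vA_1\prod_{r=1}^{R-1}\Bigl(B_r\,L^\tr(k_r+p_{r+1}\mid a_{r+1},b_r)\,A_{r+1}\Bigr)e=\frac{\gamma^{2-R}}{Z}\;vA_1\,(Q_1P_2)\cdots(Q_{R-1}P_R)\,e.
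\]
These agree because $vP_1=\gamma vA_1$ and, as $k_R=0$, $Q_Re=\gamma e$.

The same regrouping proves \eqref{TD}. Its $(\mu,\nu)$ entry, multiplied by $c_{\cA,\tau\cB}(\mu)$, reads
\begin{equation}\label{TDentry}
\sum_\rho h^*_{\nu/\rho}(u\mid\cA,\cB)\,K'_{\rho\mu}=\sum_\lambda K'_{\nu\lambda}\,h_{\lambda/\mu}(u\mid\cA,\tau\cB),
\end{equation}
where $K'=K(y\mid\cB,\cA)$. This time take $x=1/y$, $k_r=\nu_r-\mu_r$ and $p_r=\mu_r-\nu_{r+1}$. Then \eqref{K} gives
\[
K'_{\nu-\varepsilon,\mu}=y^{\nu_1}x^{\varepsilon_1}\prod_r\beta_r(k_r-\varepsilon_r)\,\alpha_r(p_r+\varepsilon_{r+1}),\qquad
K'_{\nu,\mu+\varepsilon}=y^{\nu_1}\prod_r\beta_r(k_r-\varepsilon_r)\,\alpha_r(p_r+\varepsilon_r).
\]
Sum over $\varepsilon_1,\dots,\varepsilon_R$ and apply \eqref{bulk}. Up to the common factor $y^{\nu_1}\gamma^{-R}/Z$, the two sides of \eqref{TDentry} become
\[
w\,(Q_1P_1)\cdots(Q_RP_R)\,e\qquad\text{and}\qquad vB_1\,(P_1Q_2)\cdots(P_RQ_{R+1})\,e.
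\]
These agree because $wQ_1=\gamma vB_1$ and $Q_{R+1}e=\gamma e$.
\end{proof}

As $\cA$ and $\cB$ are arbitrary, both relations remain true with $(\cA,\cB)$ replaced by $(\tau^i\cA,\tau^j\cB)$.

\subsection{Uniqueness of intertwiners}

\begin{lem}\label{unique}
Let $X$ be an admissible matrix that does not depend on the $u$-variables. Suppose that $T_{ij}(u)X=\phi(u)\,X\,T_{i'j'}(u)$ for some $i,j,i',j'$ and some scalar $\phi(u)$. If $\langle\emp|X=0$, then $X=0$.
\end{lem}

\begin{proof}
Moving $X$ to the left gives $\langle\emp|T_{ij}(u_m)\cdots T_{ij}(u_1)X|\mu\rangle=0$ for all $m$ and $\mu$, that is,
\[
\sum_{\lambda:\,\lambda_1\le m}h^*_{\lambda/\emp}(u_1,\dots,u_m\mid\tau^i\cA,\tau^j\cB)\,\langle\lambda|X|\mu\rangle=0.
\]
The sum is finite because $l(\lambda)$ is bounded. The functions $h^*_{\lambda/\emp}$ in it are power series in $u_1,\dots,u_m$ whose coefficients are polynomials in $q,\cA,\cB$. When $q$ and all $a_r,b_r$ vanish, \eqref{h} gives $h^*_{\lambda/\nu}(u)=(-u)^{|\lambda|-|\nu|}$ for every vertical strip $\lambda/\nu$. So $h^*_{\lambda/\emp}$ becomes the tableau sum for the Schur polynomial $s_{\lambda'}(-u_1,\dots,-u_m)$. For $\lambda_1\le m$ these Schur polynomials are linearly independent \cite[Sections I.3, I.5]{Mac95}.

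Hence some maximal minor of the matrix of Taylor coefficients of our functions $h^*_{\lambda/\emp}$ is a nonzero polynomial. The entries of $X$ lie in an integral domain, so $\langle\lambda|X|\mu\rangle=0$ for $\lambda_1\le m$. Since $m$ is arbitrary, $X=0$.
\end{proof}

\section{The dual Cauchy identity and symmetry}\label{mainSect}

\begin{theo}\label{dualTheo}
The identity \eqref{dualCauchy} holds. Both sums are finite, so it is an identity of rational functions.
\end{theo}

\begin{proof}
By \eqref{fdef} and \eqref{hdef}, the left-hand side is
\[
\langle\nu|T_{00}(u_m)\cdots T_{00}(u_1)\,U_{00}(x_1)\cdots U_{n-1,0}(x_n)|\mu\rangle.
\]
Move each $T_{00}(u_j)$ to the right using \eqref{TU}. It turns into $T_{n0}(u_j)$ and produces the factor $\prod_i\frac{1-u_jx_i}{1-u_ja_i}$. The result is the right-hand side. Nonzero terms have $\lambda_1\le\nu_1+m$ and $l(\lambda)\le l(\mu)+n$ on the left, and $\rho\subset\nu$ on the right.
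\end{proof}

\begin{theo}\label{symTheo}
The polynomial $f_{\lambda/\mu}(x_1,\dots,x_n\mid\cA,\cB)$ is invariant under permutations of $x_1,\dots,x_n$.
\end{theo}

\begin{proof}
Let $X=U_{00}(x_1)U_{10}(x_2)-U_{00}(x_2)U_{10}(x_1)$. By \eqref{TU},
\[
T_{00}(u)\,X=\frac{(1-ux_1)(1-ux_2)}{(1-ua_1)(1-ua_2)}\,X\,T_{20}(u).
\]
Since $\langle\emp|U_{ij}(x)=\langle\emp|$, we have $\langle\emp|X=0$, and Lemma \ref{unique} gives $X=0$. Shifting $\cA$, we can swap any two adjacent variables in \eqref{fdef}.
\end{proof}

\begin{rem}\label{integral}
The integral formula now follows as in \cite{BK21}. Let $0<|q|<1$. Let $\mathcal C$ be a positively oriented simple contour with $0$, all $b_r$ and $q\mathcal C$ inside it, and all $a_r^{-1}$ outside it. For a partition $\mu$ with $\mu_1=m$, put
\[
I_\mu[F]=\oint_{\mathcal C^m}F(z_1,\dots,z_m)\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}\prod_{j=1}^m\Biggl(\frac{1}{b_{\mu'_j}-z_j}\prod_{r=1}^{\mu'_j-1}\frac{1-a_rz_j}{b_r-z_j}\Biggr)\frac{dz_j}{2\pi\mathbf i z_j}.
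\]
The orthogonality relation \cite[Theorem 7.4]{BP16}, in the stable form used in \cite{BK21}, states that $I_\mu[h^*_{\lambda/\emp}]=\delta_{\lambda\mu}$. Applying $I_\mu$ to the non-skew case of \eqref{dualCauchy} gives
\[
f_{\mu/\emp}(x_1,\dots,x_n\mid\cA,\cB)=I_\mu\Biggl[\prod_{i=1}^n\prod_{j=1}^m\frac{1-z_jx_i}{1-z_ja_i}\Biggr].
\]
After division by $(-\Xi)^\mu$ this is \cite[Theorem 5.13]{BK21}. Orthogonality is used nowhere else in the present paper.
\end{rem}

\section{The Cauchy identity}\label{cauchySect}

We use the $q$-Gauss sum \cite[(1.5.1)]{GR04} in the form
\begin{equation}\label{Gauss}
\sum_{j\ge0}(xy)^j\frac{(a/x)_j(b/y)_j}{(q)_j(ab)_j}=\Pi(x,y\mid a,b),\qquad \Pi(x,y\mid a,b):=\frac{(xb)_\infty(ay)_\infty}{(ab)_\infty(xy)_\infty}.
\end{equation}
It holds for $|q|,|xy|<1$ away from the poles, and hence also as an identity of power series in $x,y,q$.

\begin{theo}\label{cauchyTheo}
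The identity \eqref{Cauchy} holds as an identity of formal power series in $q$, the $x_i$ and the $y_j$. It also holds numerically whenever $|q|<1$, $|x_iy_j|<1$ and $a_ib_jq^k\ne1$ for all $i,j$ and all $k\ge0$.
\end{theo}

\begin{proof}
We first show that the matrix
\[
X=D_{00}(y)\,U_{00}(x)-\Pi(x,y\mid a_1,b_1)\,U_{01}(x)\,D_{10}(y)
\]
is zero. Applying \eqref{TU} and \eqref{TD} to each of the two terms gives $T_{01}(u)X=\frac{1-ux}{1-ua_1}XT_{10}(u)$. By Lemma \ref{unique}, it is enough to check that $\langle\emp|X|\mu\rangle=0$ for all $\mu$. Both terms vanish unless $\mu=(k)$ for some $k\ge0$. In that case, with $a=a_1$ and $b=b_1$,
\[
\langle\emp|U_{01}(x)D_{10}(y)|\mu\rangle=\frac{y^k(b/y)_k}{(q)_k},
\]
while summing over the intermediate partitions $(k+j)$ and using \eqref{Gauss} gives
\begin{align*}
\langle\emp|D_{00}(y)U_{00}(x)|\mu\rangle&=\sum_{j\ge0}\frac{y^{k+j}(b/y)_{k+j}}{(ab)_{k+j}}\,\frac{x^j(a/x)_j}{(q)_j}\,\frac{(xb)_k}{(q)_k}\\
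&=\frac{y^k(b/y)_k}{(q)_k}\,\frac{(xb)_k}{(ab)_k}\,\Pi(x,y\mid a,bq^k)=\frac{y^k(b/y)_k}{(q)_k}\,\Pi(x,y\mid a,b).
\end{align*}
Thus $X=0$. Shifting the parameters, we obtain
\[
D_{i-1,j-1}(y_j)\,U_{i-1,j-1}(x_i)=\Pi(x_i,y_j\mid a_i,b_j)\,U_{i-1,j}(x_i)\,D_{i,j-1}(y_j).
\]
By \eqref{fdef} and \eqref{fstar}, the left-hand side of \eqref{Cauchy} is
\[
\langle\nu|D_{0,m-1}(y_m)\cdots D_{00}(y_1)\,U_{00}(x_1)\cdots U_{n-1,0}(x_n)|\mu\rangle.
\]
Moving every $D$ past every $U$ uses the last relation once for each pair $(i,j)$ and yields the right-hand side. This proves the formal statement.

For the numerical statement, fix $\cA$ and $\cB$. The partitions involved have bounded length, so only finitely many $a_i,b_j$ occur. The stated conditions on these define a connected open set of points $(q,x,y)$ that contains the origin. Near any such point choose $\theta>\max|x_i|$ and $\sigma>\max|y_j|$ with $\theta\sigma<1$. Locally uniformly, the factors $\alpha_r(k)$ of $f_{\lambda/\mu}$ are $O(\theta^k)$, and the factors $\beta_r(k)$ and $c^{\pm1}$ are bounded. The number of terms in \eqref{fdef} grows polynomially in $|\lambda|$. The same bounds hold for $f^*_{\lambda/\nu}$ with $\sigma$ in place of $\theta$. So the terms with $|\lambda|=N$ contribute $O\bigl(N^d(\theta\sigma)^N\bigr)$ to \eqref{Cauchy}, for some $d$. Both sides are therefore holomorphic on this set. They have the same Taylor series at the origin, and so they coincide.
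\end{proof}

\end{document}
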